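\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Q{\mathcal{Q}}
\def\U{\mathcal{U}}

\begin{document}

\begin{center}
{\Large\bf Permanent spikes in dust cosmologies\\[2mm] beyond the LTB models}
\vspace{.2in}
\\Claude. Autonomous unpublished manuscript
\end{center}

[PACS: 98.80.Jk, 04.20.Ex]

\begin{abstract}
Permanent spikes in the matter density have been illustrated numerically in the Lema\^{\i}tre-Tolman-Bondi models, which are spherically symmetric and silent. We prove that either property can be dropped. For the quasi-spherical Szekeres models with $\Lambda\geq0$ we determine which worldlines carry a spike and derive spike profiles. We construct ever-expanding solutions, with no Killing vectors and no shell crossings, whose spikes lie on prescribed surfaces, curves and points. For Gowdy dust models with $\Lambda>0$, which contain gravitational waves, we show that every solution develops a shell crossing, or tends uniformly to de Sitter, or forms a permanent spike with a universal profile. No smallness of the data is assumed. Every continuous family of data joining the first two cases passes through the third.
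\end{abstract}

\section{Introduction}

A spike is a narrowing feature of a cosmological solution, which forms because some worldlines do not follow their neighbours. Spikes were seen by Berger and Moncrief in simulations of vacuum Gowdy models~\cite{BM}, constructed rigorously by Rendall and Weaver~\cite{RW}, and written down explicitly by Lim~\cite{Lim08}. In the oscillatory regime they are transient and recurring~\cite{LAGP}, and leave an imprint on matter~\cite{CL12}. They arise when the initial data straddle the stable manifold of a saddle point. This mechanism is explained in~\cite{thesis}, and explicit dust examples appear in~\cite{thesis,LUW}.

Coley and Lim~\cite{CL14} applied the mechanism at late times. Using numerical examples in the Lema\^{\i}tre-Tolman-Bondi (LTB) models with $\Lambda=0$, they demonstrated permanent spikes, including one in the matter density itself. They expected such spikes at unstable boundaries in more general models, suggested that spikes may lie on surfaces, curves or points, and proposed the Szekeres models as the next case (see also~\cite{Coley24}). Moughal and Lim~\cite{ML} later found a late-time spike along the axis of an exact, non-silent, cylindrically symmetric stiff fluid solution, and remarked that LTB and Szekeres models can produce such features too. Steep late-time density gradients also arise from a tilt instability when $p>\rho/3$~\cite{Oliynyk,Marshall}, but this instability is absent for dust.

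The LTB models are special in two ways. They are spherically symmetric, and they are silent, so that each worldline evolves independently. The second property is the more serious one. Spatial derivative terms are what make spikes transient in the oscillatory regime, and one may suspect that they also remove late-time spikes once gravitational waves are present.

We shall drop each property in turn.
\begin{itemize}
\item Theorem~\ref{thm:states} locates all permanent spikes in the quasi-spherical Szekeres models with $\Lambda\geq0$, and gives their heights. It also shows that the density spike of~\cite{CL14} is accompanied by shell crossings, and how these can be avoided.
\item Theorem~\ref{thm:sets} places spikes on prescribed walls, filaments and points, in solutions that have no singularity after the big bang and, in general, no Killing vectors.
\item Theorem~\ref{thm:gowdy}, our main result, classifies the future behaviour of all Gowdy dust models with $\Lambda>0$ and a comoving initial slice. Permanent spikes are exactly what lies between shell crossing and uniform approach to de Sitter. Theorem~\ref{thm:exist} shows that they occur with freely specified small gravitational waves.
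\end{itemize}

Several ingredients for the Szekeres models are known. These are the mode decomposition~\cite{GW,WA}, the equilibrium points~\cite{BMP,CL14}, the conditions for no shell crossings~\cite{HL,HK}, the threshold for pancake formation in class II models with $\Lambda>0$~\cite{MB}, and networks of density extrema~\cite{SD}. For dust with $\Lambda>0$, global existence is known near the Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) solutions~\cite{HS,Friedrich16} and for restricted plane-symmetric data~\cite{Tchapnda}. Large-data no-hair theorems are known for Gowdy models with Vlasov matter~\cite{AR} and, in a weaker sense, for more general matter~\cite{CHSV}. To our knowledge, late-time spikes in dust have not previously been established outside exact solutions.

We set $8\pi G=1$ and $\lambda=\sqrt{\Lambda/3}$, and $t$ is proper time along the dust. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ lies between positive constants. A dust worldline is \emph{complete} if the solution is regular along it for all later $t$. A complete worldline $\gamma$ carries a \emph{permanent spike} if every neighbourhood of $\gamma$ contains a complete worldline $\tilde\gamma$ with
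\be
\rho(t,\gamma)/\rho(t,\tilde\gamma)\to\infty\quad\text{as }t\to\infty .
\ee

\section{The Szekeres models}

The quasi-spherical Szekeres models~\cite{Szekeres,BSS,HK} have the line element
\be
ds^2=-dt^2+\frac{X^2}{1+2E(r)}dr^2+\frac{R(t,r)^2}{\psi^2}d\omega^2,\qquad X=R'-\nu R,\qquad \nu=\frac{\psi'}{\psi}.
\ee
A prime denotes $\partial_r$ and a dot denotes $\partial_t$. Here $d\omega^2$ is the round metric on the unit sphere of directions $n$, and $\psi=V^0(r)-\mathbf V(r)\cdot n$, where $V(r)$ is a curve of future unit timelike vectors in Minkowski space. Stereographic projection of $n$ gives the usual form of the metric. The LTB models have $V$ constant. The field equations are
\be
\dot R^2=W(R),\qquad W(u)=\frac{2M(r)}{u}+2E(r)+\lambda^2u^2,\qquad \rho=\frac{2m}{R^2X}.
\ee
We use the time-independent quantities
\be
m=M'-3\nu M,\qquad f=E'-2\nu E .
\ee
The free functions are smooth, with $M>0$, $m>0$ and $1+2E>0$ away from the centre. A zero of $X$ is a shell crossing.

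The vector $w(V,n)=(1,n)/\psi-V$ is a unit vector orthogonal to $V$, and $n\mapsto w$ is a bijection onto the sphere of such vectors. Since $\nu=-\langle V',w\rangle$, we have
\be
\label{dipole}
\nu=d\cos\chi,
\ee
where $d(r)=|V'|$ and $\chi$ is the angle between $w$ and $-V'$.

A shell that expands from the big bang at $t=t_B(r)$ satisfies $t-t_B=\int_0^RW^{-1/2}du$. We differentiate this in $r$, and use $R/\dot R=\int_0^R(3M/u+2E)W^{-3/2}du$, to obtain
\be
\label{XY}
X=\dot R\,Y(R),\qquad Y(R)=-t_B'+\int_0^R\Big(\frac mu+f\Big)W^{-3/2}\,du .
\ee
The tangential and radial expansion rates $\theta=\dot R/R$ and $h=\dot X/X$ then obey
\be
\label{h}
\dot R\dot X-\ddot RX=\frac mR+f,\qquad R\theta'=X(h-\theta).
\ee
The Hubble scalar is $H=(2\theta+h)/3$, and the Hubble-normalized density and shear are $\Omega=\rho/(3H^2)$ and $\Sigma_+=(\theta-h)/(3H)$.

Let $E_c=-\frac12(9\Lambda M^2)^{1/3}$. Shells with $E<E_c$ recollapse. Shells with $E=E_c$ tend to the radius $R_s=(3M/\Lambda)^{1/3}$, where $R_s=\infty$ if $\Lambda=0$. On these shells we define
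\be
c=(E-E_c)'=f+m/R_s .
\ee
Shells with $E>E_c$ have $R\sim R_\infty(r)\,t$ if $\Lambda=0$, and $R\sim R_\infty(r)e^{\lambda t}$ if $\Lambda>0$. On these shells we define
\be
b=R_\infty'/R_\infty-\nu .
\ee
If $\Lambda=0$, then $R_\infty=\sqrt{2E}$ and $b=f/(2E)$. If $\Lambda>0$, then
\be
\label{Rinf}
\ln R_\infty=-\lambda t_B+\lim_{R\to\infty}\Big(\ln R-\lambda\int_0^RW^{-1/2}du\Big).
\ee
Differentiating in $r$, and using $\int_0^\infty(3M/u+2E)W^{-3/2}du=1/\lambda$, gives $b=\lambda Y(\infty)$.

\section{The dynamical systems point of view}

For each $\Lambda$ there are four possible end states along a complete worldline. The first is the sink and the others are saddle points. The pancake and Nariai states below are the oblate and prolate points of~\cite{BMP}.

\begin{theorem}
\label{thm:states}
Consider a worldline on which $X>0$ at some time. It is complete if and only if it belongs to a row of the appropriate table, and it then has the behaviour listed there.
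\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|cl}
$\Lambda=0$ & State & $\lim\,(t\theta,th)$ & Density\\ \hline
$E>0$, $b>0$ & Milne & $(1,1)$ & $\rho\sim2m/(bR^3)\asymp t^{-3}$\\
$E=0$, $c>0$ & Bianchi VI$_{-5}$ & $(\frac23,\frac43)$ & $\rho\sim10mM/(cR^4)\asymp t^{-8/3}$\\
$E>0$, $b=0$ & Bianchi III & $(1,0)$ & $\rho\sim2/(t^2\ln t)$\\
$E=0$, $c=0$ & Flat FLRW & $(\frac23,\frac23)$ & $\rho\sim4/(3t^2)$\\[4mm]
$\Lambda>0$ & State & $\lim\,(\theta,h)$ & Density\\ \hline
$E>E_c$, $b>0$ & de Sitter & $(\lambda,\lambda)$ & $\rho\sim2m/(bR^3)\asymp e^{-3\lambda t}$\\
$E=E_c$, $c>0$ & Nariai & $(0,\sqrt3\lambda)$ & $\rho\asymp e^{-\sqrt3\lambda t}$\\
$E>E_c$, $b=0$ & Pancake & $(\lambda,-\lambda)$ & $\rho\sim4\lambda^2m/(|f|R)\asymp e^{-\lambda t}$\\
$E=E_c$, $c=0$ & Einstein static & $(0,0)$ & $\rho\to2\Lambda$
\end{tabular}
\end{center}
A complete worldline carries a permanent spike if and only if it is a limit of complete worldlines from earlier rows. Near a complete worldline with $b=0$, uniformly where $b\geq0$,
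\begin{alignat}{3}
\label{prof0}
\Lambda&=0:\quad&\rho&=\frac{2}{t^2\ln t}\,\frac{1+O(1/\ln t)}{1+\zeta},\qquad&\zeta&=\frac{2EbR}{m\ln t},\\
\label{prof1}
\Lambda&>0:\quad&\rho&=\frac{4\lambda^2m}{|f|R}\,\frac{1+O(1/R)}{1+\zeta},\qquad&\zeta&=\frac{2\lambda^2bR^2}{|f|}.
\end{alignat}
\end{theorem}

\begin{proof}
Completeness requires $E\geq E_c$. Then $\dot R>0$, so $X$ has the sign of $Y$. Since $m/u+f$ is decreasing in $u$, the function $Y$ first increases and then possibly decreases. Once positive, it therefore stays positive if and only if its final limit is non-negative. We evaluate~(\ref{XY}) in four cases.

For $\Lambda=0$ and $E>0$ we have $R=\sqrt{2E}\,t+O(\ln t)$ and
\[
\int_0^RW^{-3/2}du=\frac{R+O(\ln R)}{(2E)^{3/2}},\qquad\int_0^R\frac{W^{-3/2}}{u}du=\frac{\ln R+O(1)}{(2E)^{3/2}} .
\]
Thus $Y\to-\infty$ if $b<0$. If $b\geq0$, then $X=[bR+m\ln t/(2E)]\,[1+O(1/\ln t)]$, which gives~(\ref{prof0}).

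For $\Lambda=0$ and $E=0$ the integrals are elementary:
\be
\label{flatX}
X=\frac{mR}{3M}+\frac{fR^2}{5M}-t_B'\dot R,\qquad R^3=\tfrac92M(t-t_B)^2,\qquad f=c .
\ee

For $\Lambda>0$ and $E>E_c$ we subtract the tail of the integral from $Y(\infty)=b/\lambda$. Since $W=\lambda^2u^2[1+O(u^{-2})]$,
\[
X=[1+O(R^{-2})]\Big[bR-\frac{f}{2\lambda^2R}+O(R^{-2})\Big].
\]
If $b=0$, then $Y$ must decrease to zero from a positive value, so $f<0$. This gives~(\ref{prof1}).

For $\Lambda>0$ and $E=E_c$ put $\delta=R_s-R$. Then $W=\Lambda\delta^2[1+O(\delta)]$, so $\delta\asymp e^{-\sqrt\Lambda t}$. Also $m/R+f=c+m\delta/(RR_s)$. Hence $X\sim c/(2\Lambda\delta)$ if $c\neq0$, and $X\to m/(\Lambda R_s^2)$ if $c=0$.

In each case the density follows from $\rho=2m/(R^2X)$, and $h$ follows from~(\ref{h}). Densities in the same row have a bounded ratio, and each row dominates the earlier rows by an unbounded factor. This proves the spike criterion. The error terms in the first and third cases are uniform on compact sets.
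\end{proof}

The last row of each table gives the tallest permanent spike possible in \emph{any} irrotational dust spacetime. The argument is that of the collapse theorem of~\cite{BJ}. Write $\rho=6\mu/\ell^3$ along a complete worldline, where $\dot\ell/\ell=H$ and $\mu$ is constant. The Raychaudhuri equation gives $\ddot\ell\leq-\mu/\ell^2+\lambda^2\ell$.

If $\Lambda=0$, completeness forces $\dot\ell>0$, so $\frac12\dot\ell^2-\mu/\ell$ is non-increasing. It cannot become negative, for then $\ell$ would be bounded and $\ddot\ell$ would be bounded above by a negative constant. Integrating $\dot\ell^2\geq2\mu/\ell$ gives $\limsup t^2\rho\leq\frac43$. If $\Lambda>0$, then $\ddot\ell<0$ whenever $\rho>2\Lambda$, and completeness forces $\dot\ell>0$ at such times. So $\rho$ decreases while it exceeds $2\Lambda$, and a limit above $2\Lambda$ is excluded as before. Hence $\limsup\rho\leq2\Lambda$.

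\section{Qualitative dynamics}

We now apply Theorem~\ref{thm:states} to three examples.
\begin{itemize}
\item The first lies at the boundary between recollapsing and ever-expanding regions.
\item The second straddles the stable manifold of the flat FLRW point.
\item The third expands everywhere, and has spikes on a prescribed set.
\end{itemize}

In the first example, $E-E_c$ has a zero at $r_0$ with $c>0$, and $X>0$ on this shell at some time. Then $b\to+\infty$ as $r\downarrow r_0$. For $\Lambda=0$ this is clear from $b=f/(2E)$. For $\Lambda>0$ the integral in $Y(\infty)$ diverges near $u=R_s$, where $m/u+f$ is close to $c$, while the rest of the integral is bounded below. The whole shell $r=r_0$ therefore carries a permanent spike. Its density contrast grows like $t^{1/3}$ if $\Lambda=0$, and like $e^{(3-\sqrt3)\lambda t}$ if $\Lambda>0$. The hypotheses are open conditions, so this spike survives all $C^1$-small changes of the Szekeres functions. This confirms the expectation of~\cite{CL14} for these models.

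The second example has $\Lambda=0$ and $E=E_0(r-r_0)^j$, with $E_0>0$ and an integer $j\geq2$. Let $t\to\infty$ and $r\to r_0$ in such a way that $ft^{2/3}$ converges. Then $Et^{2/3}\to0$, so $W=(2M/u)[1+o(1)]$ for $u\leq R$. Evaluating~(\ref{XY}) as in~(\ref{flatX}) gives
\be
X=\frac{mR}{3M}[1+\zeta+o(1)],\qquad\zeta=\lim\frac{3fR}{5m}.
\ee
By~(\ref{h}), $h/\theta\to(1+2\zeta)/(1+\zeta)$. For $\zeta>-1$ and $\zeta\neq-\frac34$ we obtain the profiles
\be
t^2\rho\to\frac{4}{3(1+\zeta)},\qquad\Omega\to\frac{9(1+\zeta)}{(3+4\zeta)^2},\qquad\Sigma_+\to-\frac{\zeta}{3+4\zeta}.
\ee
The coordinate width of the spike is of order $t^{-2/(3j-3)}$.

If $j$ is even, the shells just inside $r_0$ have $E>0$ and $b<0$. They expand forever, but each suffers a shell crossing, as the conditions of~\cite{HL,HK} also imply. The third example of~\cite{CL14} has $j=2$. The vanishing of $H$ seen there is thus followed by a shell crossing, and these singularities close in on the spike.

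If $j$ is odd and $t_B=0$, then $f\geq0$ near $r_0$, and the peak at $\Omega=1$ is two-sided. There are no shell crossings near $r_0$. Indeed, $X>0$ during expansion by~(\ref{XY}), and at maximal expansion by~(\ref{h}). During recollapse, (\ref{XY}) holds with $|\dot R|$ in place of $\dot R$ and $t_C'$ in place of $-t_B'$. Here $t_C=2\pi M(-2E)^{-3/2}$ is the crunch time, and $t_C'>0$.

For the third example, consider a shell with $E>E_c$ all of whose worldlines are complete. Then $b=R_\infty'/R_\infty-d\cos\chi\geq0$ on it, so $b$ vanishes nowhere, at one point, or on the whole shell. These possibilities can be combined freely.

\begin{theorem}
\label{thm:sets}
Take an FLRW dust model with $M=\mu r^3$, $2E=\kappa_0r^2$ and $t_B=0$, where $\kappa_0>0$ if $\Lambda=0$ and $\kappa_0\geq0$ if $\Lambda>0$. Let $0<r_1<r_2$ with $9\Lambda M(r_2)^2<1$. Let $A\subset B$ be compact subsets of $(r_1,r_2)$, where $A$ has empty interior, and let $n_0(r)$ be a smooth curve of directions. Then there is a Szekeres model, smooth for all $t>0$, such that:
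\begin{enumerate}
\item it is the given FLRW model outside $r_1<r<r_2$, and $t^2\rho\to\frac43$ uniformly as $t\to0$;
\item every shell expands forever, and there are no shell crossings;
\item the set of worldlines that carry a permanent spike is exactly
\[
Z=(A\times S^2)\cup\{(r,n_0(r)):r\in B\},
\]
and the profiles are (\ref{prof0}) or (\ref{prof1});
\item there are no Killing vectors if $n_0$ is non-constant on some interval in $B\setminus A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep $M=\mu r^3$ and $t_B=0$, and put $2E=\kappa(r)r^2$. By scaling, $R_\infty=r\alpha(\kappa)$. The function $\alpha$ is a diffeomorphism from $(\kappa_c,\infty)$ onto $(0,\infty)$, where $\kappa_c=-(9\Lambda\mu^2)^{1/3}$. For $\Lambda=0$ it is $\sqrt\kappa$. For $\Lambda>0$, (\ref{Rinf}) shows that $d\alpha/d\kappa>0$ and that $\alpha\to0$ as $\kappa\downarrow\kappa_c$, while comparison with $\mu=0$ gives $\alpha\geq\sqrt\kappa/(2\lambda)$ for $\kappa>0$. We may therefore prescribe $R_\infty(r)>0$ freely. The bound on $M(r_2)$ ensures that $1+2E>1+2E_c>0$ for $r\leq r_2$.

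Every closed set is the zero set of a smooth non-negative function. We can thus choose a smooth $d$ with $0\leq d<1/r$, supported in $(r_1,r_2)$, which vanishes on $A$ and is positive on $B\setminus A$. We also choose a smooth $p\geq0$ with zero set $B$, equal to $1/r$ outside $(r_1,r_2)$, such that
\[
\int_{r_1}^{r_2}(p+d)\,dr=\ln(r_2/r_1).
\]
To achieve this, first make the integral too small, and then add to $p$ a bump supported away from $B$. Define $R_\infty$ by $R_\infty'/R_\infty=p+d$, with $R_\infty=r\alpha(\kappa_0)$ for $r\leq r_1$. The same formula for $R_\infty$ then holds for $r\geq r_2$.

Define $V$ by $V'=-d\,w(V,n_0(r))$. The speed is bounded, so the solution exists for all $r$. By~(\ref{dipole}),
\[
m=3\mu r^2(1-r\nu)>0,\qquad b=p+d(1-\cos\chi)\geq0,
\]
and $b=0$ exactly on $Z$. Since $Y(0)=0$ and $Y$ initially increases, $X>0$ at early times, and Theorem~\ref{thm:states} gives (2). The set $Z$ has empty interior, which gives (3). For small $R$, (\ref{XY}) gives $X=mR[1+O(R)]/(3M)$, which completes (1).

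A Killing vector $K$ preserves $\rho$ and the dust velocity. Hence its components are independent of $t$, and $K^t$ is constant. The FLRW region shows that $K^t=0$, and so $K$ preserves $Z$. Choose a point of the given interval at which $n_0'\neq0$. There $h\neq\theta$ at late times, so $\theta'\neq0$ by~(\ref{h}), and $h\neq\theta$ on all nearby shells. Now $K$ preserves the eigenvalue $\theta(t,r)$ of the expansion tensor and the eigendirection $\partial_r$. On these shells, therefore, $K^r=0$ and the angular components of $K$ do not depend on $r$. They form a Killing field of a round sphere which vanishes at every $n_0(r)$ nearby. Such a field is zero if it has more than two zeros. Thus $K$ vanishes on an open set, and hence everywhere.
\end{proof}

Points of $A$ give walls, intervals in $B$ give filaments which may end on the walls, and isolated points of $B\setminus A$ give point spikes. That generic Szekeres models lack Killing vectors goes back to~\cite{BST}.

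At a non-degenerate zero of $b$, the region $\zeta\leq1$ has coordinate width of order $(\ln t/t)^{1/2}$ for $\Lambda=0$, and $e^{-\lambda t}$ for $\Lambda>0$. Multiplying by $R$ and by $X$ gives its proper size. For $\Lambda>0$ it is a disc of bounded diameter and of thickness $e^{-2\lambda t}$, in which the density contrast grows like $e^{2\lambda t}$.

\section{The Gowdy models}

We now allow gravitational waves. Let $\Lambda>0$, and consider Gowdy models on $T^3$ with dust orthogonal to the initial slice. In comoving coordinates,
\be
ds^2=-dt^2+X^2dx^2+R^2\left[e^P(dy+Q\,dz)^2+e^{-P}dz^2\right],
\ee
where all functions depend on $t$ and are $2\pi$-periodic in $x$. We regard $\phi=(P,Q)$ as a map into the hyperbolic plane with metric $dP^2+e^{2P}dQ^2$. Norms and inner products of its derivatives refer to this metric.

Let $\gamma_{ab}$ be the metric of the $(t,x)$ plane and let $u=\partial_t$. The field equations are
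\begin{gather*}
\Box R^2=-(\rho+2\Lambda)R^2,\qquad\nabla^a(R^2\partial_a\phi)=0,\\
\frac{\ddot X}{X}\gamma_{ab}-\frac2R\nabla_a\nabla_bR-\tfrac12\langle\partial_a\phi,\partial_b\phi\rangle=\rho u_au_b+(\tfrac12\rho+\Lambda)\gamma_{ab},
\end{gather*}
and mass conservation gives $\rho=2m(x)/(R^2X)$. As before, $\theta=\dot R/R$ and $h=\dot X/X$. We also define
\be
D=X^{-1}\partial_x,\qquad L_\pm=\partial_t\pm D,\qquad\theta_\pm=L_\pm\ln R,\qquad\phi_\pm=L_\pm\phi .
\ee
Since $\nabla_{L_\pm}L_\pm=hL_\pm$ and $\nabla_{L_\mp}L_\pm=-hL_\pm$, the equations become
\begin{align}
\label{G1}
L_\pm\theta_\pm&=h\theta_\pm-\theta_\pm^2-\tfrac14|\phi_\pm|^2-\tfrac12\rho,\\
\label{G2}
L_\mp\theta_\pm&=-h\theta_\pm-2\theta_+\theta_-+\Lambda+\tfrac12\rho,\\
\label{G3}
\nabla_{L_\mp}\phi_\pm&=-(h+\theta_\mp)\phi_\pm-\theta_\pm\phi_\mp,\\
\label{G4}
\ddot X&=(\lambda^2+\Q)X-m/R^2,\qquad\Q=\theta_+\theta_--\lambda^2-\tfrac14\langle\phi_+,\phi_-\rangle .
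\end{align}
The sum and difference of (\ref{G1}) and (\ref{G2}) give evolution equations and constraints:
\begin{align}
\label{G5}
\dot\theta_\pm&=\tfrac12\Lambda-\theta_+\theta_--\tfrac12\theta_\pm^2-\tfrac18|\phi_\pm|^2,\\
\label{G6}
\pm2D\theta_\pm&=\theta_\pm(2h-\theta_\pm+2\theta_\mp)-\tfrac14|\phi_\pm|^2-\rho-\Lambda .
\end{align}
Equation~(\ref{G4}) and mass conservation can be written as
\be
\label{G7}
\dot h=\lambda^2+\Q-h^2-\tfrac12\rho,\qquad\dot\rho=-(h+2\theta)\rho .
\ee
We use the standard local theory of the Einstein-dust equations, which are symmetric hyperbolic in comoving gauge~\cite{Friedrich98}. Smooth data with $\rho>0$ have a unique smooth solution on a maximal interval $[0,T)$. It inherits the symmetries of the data, and depends continuously on the data on compact time intervals.

By~(\ref{G6}), $D\theta_+<0$ at every zero of $\theta_+$. This is impossible for a periodic function, so $\theta_+$ has no zeros, and likewise $\theta_-$ has none. The two agree at a maximum of $R$ on each slice. We may therefore choose the time orientation so that $\theta_\pm>0$ throughout (compare~\cite{Rendall97}).

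\begin{theorem}
\label{thm:gowdy}
For any such smooth data, exactly one of the following holds.
\begin{itemize}
\item[(C)] \emph{Shell crossing.} $T<\infty$. Along some worldline $X\to0$ and $\rho\to\infty$, while $R$ stays bounded away from $0$ and $\infty$.
\item[(D)] \emph{de Sitter.} $T=\infty$. Uniformly in $x$, we have $\theta_\pm\to\lambda$, $h\to\lambda$, $\phi_\pm\to0$ and $\rho\asymp e^{-3\lambda t}$.
\item[(S)] \emph{Spike.} $T=\infty$. There is a continuous function $b(x)\geq0$ whose zero set $Z$ is neither empty nor the whole circle. On compact sets disjoint from $Z$ the behaviour is as in (D). Near $Z$ there are continuous positive functions $a(x)$ and $\rho_*(x)$ such that, uniformly,
\be
\label{prof2}
\rho=\rho_*e^{-\lambda t}\,\frac{1+O(e^{-\lambda t})}{1+\zeta},\qquad h=\lambda\frac{\zeta-1}{\zeta+1}+O(e^{-\lambda t}),\qquad\zeta=\frac ba\,e^{2\lambda t}.
\ee
\end{itemize}
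The data of type (C) and the data of type (D) form open sets in the $C^\infty$ topology. Hence every continuous path of data from type (D) to type (C) contains data of type (S).
\end{theorem}

In case (S), every boundary point of $Z$ carries a permanent spike, with contrast growing like $e^{2\lambda t}$. The profile has the same form as~(\ref{prof1}). The proof also shows that the layer $\zeta\leq1$ has proper thickness $O(e^{-\lambda t})$, even if $Z$ contains an interval, while the circle has length $\asymp e^{\lambda t}$.

The difficulty is that $h$ and $\rho$ have no a priori bound, and that negative $h$ amplifies the waves in~(\ref{G3}). We use a light cone estimate, a method that goes back to Moncrief~\cite{Moncrief}, for the boost-invariant quantities $\phi_\pm/\theta_\pm$. In their equations $h$ cancels and $\rho$ acts as a damping term.

\begin{lemma}
\label{lem}
On $[0,T)$ we have $R\asymp e^{\lambda t}$ and
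\be
|\phi_\pm|+|\theta_\pm-\lambda|\leq Ce^{-\lambda t},\qquad|\theta-\lambda|+|\Q|\leq Ce^{-2\lambda t}.
\ee
The constants depend only on $\Lambda$ and on upper bounds for $R$, $1/R$, $\theta_\pm$, $1/\theta_\pm$ and $|\phi_\pm|$ at $t=0$.
\end{lemma}

\begin{proof}
Let $N=R^3(\theta_+\theta_--\lambda^2)$, which is twice the Hawking mass, and let $\Gamma=DR=\frac12R(\theta_+-\theta_-)$. From~(\ref{G5}),
\be
\label{Ndot}
\dot N=-\tfrac18R^3\left(\theta_-|\phi_+|^2+\theta_+|\phi_-|^2\right),\qquad\dot\Gamma=-\tfrac1{16}R\left(|\phi_+|^2-|\phi_-|^2\right).
\ee
Thus $N\leq\lambda^2k$ for a constant $k\geq0$, and so
\be
\label{damp}
\frac{\Lambda+\frac12\rho}{\theta_+\theta_-}\geq\frac{3}{1+k/R^3}\geq3-\frac{3k}{R^3}.
\ee
Put $w_\pm=\phi_\pm/\theta_\pm$. Equations (\ref{G2}) and (\ref{G3}) give
\be
\frac{1}{\theta_\mp}\nabla_{L_\mp}w_\pm=\Big(1-\frac{\Lambda+\frac12\rho}{\theta_+\theta_-}\Big)w_\pm-w_\mp .
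\ee
The left side is the derivative with respect to $\ln R$ along the null ray tangent to $L_\mp$. By~(\ref{damp}), the Lipschitz functions $v_\pm=R^2e^{k/R^3}|w_\pm|$ satisfy
\be
\frac{dv_\pm}{d\ln R}\leq v_\mp
\ee
almost everywhere along these rays.

Fix $T'<T$. Let $F(s)$ be the supremum of $v_+$ and $v_-$ over the points with $t\leq T'$ and $R\leq s$. Every past-directed null ray reaches $t=0$, and $R$ decreases along it. Hence
\[
F(s)\leq F_0+\int_{R_0}^sF(s')\,\frac{ds'}{s'},
\]
where $R_0$ is the minimum of $R$ and $F_0$ is the maximum of $v_\pm$ at $t=0$. Gronwall's inequality gives $F(s)\leq F_0s/R_0$. Thus $|w_\pm|\leq C/R$, independently of $T'$.

By~(\ref{G5}), $\dot\theta_\pm\leq\frac12(\Lambda-\theta_\pm^2)$, so $\theta_\pm\leq C$ and $|\phi_\pm|\leq C/R$. The same equation now gives $\dot\theta_\pm\geq\frac12\Lambda-C\theta_\pm$, so $\theta_\pm\geq1/C$. Hence $R$ grows at least exponentially along each worldline, with $\int_0^tR\,dt\leq CR$ and $\int_0^tR^{-1}dt\leq C$. Integrating~(\ref{Ndot}) gives $|N|\leq CR$ and $|\Gamma|\leq C$. Therefore
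\[
\theta_+\theta_-=\lambda^2+O(R^{-2}),\qquad\theta^2=\theta_+\theta_-+\Gamma^2/R^2=\lambda^2+O(R^{-2}).
\]
So $\theta-\lambda$ is integrable in $t$, and $R\asymp e^{\lambda t}$. The remaining bounds follow from $\theta_\pm=\theta\pm\Gamma/R$ and the definition of $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gowdy}]
Suppose first that $T<\infty$. By the lemma, (\ref{G4}) is a linear equation with bounded coefficients. So $X$ and $\dot X$ are bounded, and $X$ extends continuously to $t=T$. If the extension has a zero, we are in case (C).

Otherwise $X$ is bounded below, and all components of $\U=(R,P,Q,\theta_\pm,\phi_\pm,h,\rho)$ are bounded. By (\ref{G3}), (\ref{G5}) and (\ref{G7}), each component satisfies an equation $L\U_i=G_i(\U)$, where $G_i$ is smooth and $L$ is one of $\partial_t$, $L_+$, $L_-$. In all three cases $[L,D]=-hD$. Thus $D^j\U$ satisfies transport equations that are linear in $D^j\U$, with bounded coefficients and with sources that depend only on lower derivatives. By induction and Gronwall's inequality, every $D^j\U$ is bounded. Since $\partial_x=XD$ and $\partial_t\ln X=h$, a second induction bounds all $x$-derivatives of $X$ and $\U$. The solution then extends past $T$, which is a contradiction.

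Now let $T=\infty$. By the lemma, $R=R_\infty(x)e^{\lambda t}[1+O(e^{-2\lambda t})]$ with $R_\infty$ continuous and positive. The Volterra equation
\[
X_-(t)=e^{-\lambda t}+\int_t^\infty\frac{\sinh\lambda(s-t)}{\lambda}\,\Q(s)X_-(s)\,ds
\]
can be solved by iteration, uniformly in $x$. It gives a solution $X_-=e^{-\lambda t}[1+O(e^{-2\lambda t})]$ of the homogeneous part of~(\ref{G4}), which is positive for $t\geq t_0$, say. A second homogeneous solution, and a particular solution of~(\ref{G4}), are
\begin{align*}
X_+(t)&=2\lambda X_-(t)\int_{t_0}^tX_-^{-2}ds=e^{\lambda t}[1+O(te^{-2\lambda t})],\\
X_0(t)&=-\frac1{2\lambda}\int_t^\infty\left[X_-(t)X_+(s)-X_+(t)X_-(s)\right]\frac{m}{R(s)^2}\,ds=O(e^{-2\lambda t}).
\end{align*}
These functions and their time derivatives are continuous in $x$. The same formulae give $\dot X_\pm=\pm\lambda e^{\pm\lambda t}[1+O(te^{-2\lambda t})]$ and $\dot X_0=O(e^{-2\lambda t})$. Moreover $X_0<0$, because $X_+/X_-$ is increasing. Hence
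\be
X=b(x)X_++a(x)X_-+X_0
\ee
with $a$ and $b$ continuous. Since $X>0$, we have $b\geq0$, and $a>0$ wherever $b=0$.

On a compact set where $b>0$ we get $X\sim be^{\lambda t}$ and $h\to\lambda$. In particular, we are in case (D) if $b$ has no zeros. Near $Z=\{b=0\}$, $a$ has a positive lower bound, and so
\[
X=(be^{\lambda t}+ae^{-\lambda t})[1+O(e^{-\lambda t})].
\]
Together with the corresponding formula for $\dot X$, this gives~(\ref{prof2}) with $\rho_*=2m/(aR_\infty^2)$. If $Z$ were the whole circle, then $h\to-\lambda$ and $\rho\to0$ uniformly. The constraint~(\ref{G6}) would give $D\theta_+\to-2\lambda^2$ uniformly, which contradicts periodicity. So we are in case (S) if $b$ has a zero.

It remains to prove openness. The constants of the lemma are uniform for nearby data. We can therefore fix $h_0>0$ and $t_1$ such that, for all these data, $\lambda^2+\Q\leq h_0^2$ for $t\geq0$ and $|\Q|<\frac12\lambda^2$ for $t\geq t_1$.

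We claim that (C) holds if and only if $h<-h_0$ at some point. If (C) holds, then $\ln X\to-\infty$ in finite time along a worldline, so $h$ is unbounded below. Conversely, $\dot h\leq h_0^2-h^2$ by~(\ref{G7}), so $h<-h_0$ forces $T<\infty$.

We also claim that (D) holds if and only if $h>0$ and $\rho<\lambda^2$ on a whole slice with $t\geq t_1$. Necessity is clear. Conversely, these inequalities persist by~(\ref{G7}), since $\rho$ decreases while $h\geq0$, and $\dot h>0$ at $h=0$. Then $X$ increases, which excludes (C) and (S).

Both criteria are strict inequalities at a finite time, so they are open by continuous dependence. Finally, a path is connected, and cannot be covered by two disjoint open sets that it meets.
\end{proof}

We must still show that case (S) occurs in the presence of waves. In the rest of this section a prime denotes $\partial_x$.

\begin{theorem}
\label{thm:exist}
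Fix $\rho_0>0$. For all periodic functions $P$, $Q$, $\dot P$, $\dot Q$, $\delta\rho$ in a $C^\infty$ neighbourhood of zero, there are constants $s$ and $\epsilon$ and initial data of type (S) with these values of $(P,Q,\dot P,\dot Q)$ and with
\be
X=1,\qquad R=e^{s\cos x},\qquad\rho=\rho_0+\delta\rho+\epsilon\sin x .
\ee
\end{theorem}

\begin{proof}
Put $g=R'/R$ and $\mathcal W=\frac14(|\dot\phi|^2+|\phi'|^2)$. Then $\theta=(\lambda^2+g^2+N/R^3)^{1/2}$, and the constraints~(\ref{G6}) are equivalent to
\be
\label{con}
N'=R^3\left[g(\rho+\mathcal W)-\tfrac12\theta\langle\dot\phi,\phi'\rangle\right],\qquad2h\theta=2g'+3g^2-\theta^2+\mathcal W+\rho+\Lambda .
\ee
The first equation is an ordinary differential equation for $N$, and the second determines $h$.

First take $\phi=\dot\phi=0$ and $\rho=\rho_0$. For every $s$, a periodic solution is
\[
N=\tfrac13\rho_0R^3,\qquad\theta^2=\theta_0^2+g^2,\qquad h=\theta+g'/\theta,\qquad\text{where }\theta_0^2=\lambda^2+\tfrac13\rho_0 .
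\]
For $s=0$ this is flat FLRW, which is of type (D). By openness, the data are still of type (D) for some $s_0$ with $0<s_0<3\theta_0^2$. For $s_1=3\theta_0^2$ we have $h=-2\theta_0$ at $x=0$. In the evolution $\phi_\pm$ remain zero and $N$ is constant along worldlines, so $\Q=N/R^3\leq\frac13\rho_0$. Then $\dot h\leq\theta_0^2-h^2$, and these data are of type (C).

Now add the perturbation, and solve the first equation of~(\ref{con}) with the same value of $N$ at $x=0$. The solution is periodic if $N(2\pi)-N(0)=0$. At the unperturbed data, the derivative of this difference with respect to $\epsilon$ is
\[
\int_0^{2\pi}R^3g\sin x\,dx=-s\int_0^{2\pi}R^3\sin^2x\,dx,
\]
which is bounded away from zero for $s_0\leq s\leq s_1$. The implicit function theorem gives a small continuous $\epsilon(s)$, and hence a path of data close to the unperturbed path. By openness, its endpoints are still of types (D) and (C). Theorem~\ref{thm:gowdy} now gives an $s$ of type (S).
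\end{proof}

These solutions are in general not silent. For example, if $P=Q=\dot Q=0$ initially, the Codazzi equation shows that the magnetic Weyl tensor has the frame component $H_{23}=\pm(R\dot P)'/(2R)$. This is not identically zero if $\dot P$ changes sign.

\section{Discussion}

The permanent spikes of~\cite{CL14} are not an artefact of spherical symmetry, of shell crossings, or of a vanishing cosmological constant. They can lie on walls, filaments and points in an FLRW background, and they can grow from a big bang with uniform density. Nor are they an artefact of silence. In the Gowdy models the waves decay at the de Sitter rate whatever the dust does, and they change the coefficients of the spike profile but not its form.

The spikes with $b=0$ are Zeldovich pancakes~\cite{Zeldovich} whose caustic is postponed to $t=\infty$. For $\Lambda>0$ their density still tends to zero. What fails to decay is the shear of the dust, and what grows without bound is the density contrast. Theorem~\ref{thm:gowdy} shows that, in Gowdy symmetry, this is the only way in which a solution free of shell crossings can fail to approach de Sitter uniformly.

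The results have limits. Spikes with $b=0$ are threshold phenomena, and we do not claim that they occur for an open set of data. The spike of the first example is stable, but we have shown this only within the Szekeres family. In the Gowdy models we have proved only that $b$ is continuous, so the coordinate width of the spike is not determined. We have also dropped symmetry and silence separately, and it remains open whether Theorem~\ref{thm:gowdy} has an analogue with no symmetry.

Finally, since the spikes become arbitrarily thin, pressure or velocity dispersion must eventually matter in a physical model. Any application to the exceptionally large structures discussed in~\cite{CL14} will need to include these effects.

\end{document}
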